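\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ms}{\mathbb M^{n\times n}_{\rm sym}}
\newcommand{\MD}{\mathbb M^{n\times n}_{D}}
\newcommand{\Ab}{\mathbb A}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Id}{{\rm Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\res}{\,\llcorner\,}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Optimal stress regularity in perfect plasticity]{Optimal stress regularity in quasi-static perfect plasticity with an anisotropic yield criterion}
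\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elasto-plasticity, Anisotropy, Convex analysis, Quasi-static evolution, Regularity, Slip lines}

\begin{abstract}
We study the interior regularity of the stress in quasi-static perfect plasticity for an arbitrary compact convex set $K$ of admissible deviatoric stresses. In every dimension, the squared $L^2$ norm of an increment of step $h$ of the stress is bounded by $|h|\,\omega_K(|h|)$, where $\omega_K$ is the modulus of continuity of the inverse Gauss map of $K$. In dimension two this bound is optimal for every $K$. Consequently, $H^1_{\rm loc}$ regularity holds for all planar evolutions if and only if $K$ is strongly convex. In every dimension it fails for some strictly convex sets with analytic boundary, and in single crystals the stress can become discontinuous under smooth data.
\end{abstract}

\maketitle

\section{Introduction}

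The yield criterion of a perfectly plastic solid specifies which stresses the material can sustain. It also determines the directions in which plastic strain can concentrate. The subject of this paper is the way in which its geometry governs the smoothness of the stress.\medskip

Let $\Om\subset\R^n$ be the region occupied by the body. The unknowns are the displacement $u$, the stress $\sigma$ and the plastic strain $p$. For slow loadings and small strains they solve
\begin{equation}\label{eq:system}
-\Div\sigma=f,\qquad Eu=\Ab\sigma+p,\qquad \sigma_D\in K,\qquad \sigma_D:\dot p=H(\dot p).
\end{equation}
Here $f$ is the body load, $Eu$ is the symmetric gradient of $u$, $\Ab$ is the compliance tensor, and $\sigma_D$ is the trace free part of $\sigma$. The elasticity set $K$ is a compact convex set of trace free matrices, and $H$ is its support function. The last relation is the flow rule: it says that $\dot p$ is an outer normal to $K$ at $\sigma_D$. The existence theory \cite{Su,DDM,FG} covers every such $K$. It provides a unique stress in $L^2$, while $p$ is only a measure.

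In the Von Mises model $K$ is a ball. Anisotropic materials require other shapes: ellipsoids, level sets of non-quadratic functions for textured metals, and polytopes for single crystals obeying Schmid's law.\medskip

The regularity theory is much narrower than the existence theory. For the Von Mises model, the property
\begin{equation}\label{eq:H1}
\sigma\in L^\infty(0,T;H^1_{\rm loc}(\Om;\Ms))
\end{equation}
is due to Bensoussan and Frehse \cite{BF} (see also Demyanov \cite{Dem}), after the work of Seregin \cite{S1} on the static problem. For the latter, Knees \cite{Kn} obtained fractional estimates up to the boundary. The planar Drucker-Prager model was treated by Seregin \cite{S2} in statics and by Babadjian and Mora \cite{BM} in quasi-statics. For anisotropic criteria, the most general result we know is that of Babadjian, Giacomini and Mora \cite{BGM}. They prove \eqref{eq:H1} when $\partial K$ is of class $C^2$ with positive definite second fundamental form.

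It is therefore natural to ask whether \eqref{eq:H1} holds for every convex yield criterion and, if it does not, what replaces it. To our knowledge this question was open, even for $n=2$. There was a reason to expect a negative answer for polytopes, since the crack tip fields of Rice and Nikolic \cite{RN} and Rice, Hawk and Asaro \cite{RHA} contain stress discontinuities. Those fields, however, are tied to the singularity at the tip.\medskip

We answer this question in terms of one geometric quantity. Let $\omega_K(\e)$ be the largest distance between two points of $\partial K$ having outer normals at an angle at most $\e$. We prove the following.
\begin{itemize}
\item For every $n$, $\Ab$ and $K$, and every $\Om'\subset\subset\Om$,
\begin{equation}\label{eq:intro}
\sup_t\int_{\Om'}|\sigma(t,x+h)-\sigma(t,x)|^2\,dx\le C|h|\,\omega_K(|h|)
\end{equation}
(Theorem~\ref{thm:main}). Thus the stress always has half a derivative in the Nikolskii sense. Moreover, \eqref{eq:H1} holds as soon as $K$ is strongly convex, with no smoothness of $\partial K$.
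\item For $n=2$ and every $K$, estimate \eqref{eq:intro} cannot be improved (Theorem~\ref{thm:sharp}). In particular, strong convexity is necessary and sufficient for \eqref{eq:H1}, so that a single point of zero curvature destroys it. For $n\ge3$ the same construction gives counterexamples with $\partial K$ analytic and $K$ strictly convex.
\item For single crystals, in any dimension, a $C^\infty$ boundary displacement applied to an unstressed body can produce a jump of the stress (Theorem~\ref{thm:crystal}).
\end{itemize}
The characterization is complete only in the plane. For $n\geq3$ we do not claim that \eqref{eq:intro} is optimal for each $K$. In particular, our counterexamples do not apply to the Tresca criterion, about which a question is raised in \cite{BGM}.\medskip

We now describe the method. If one differentiates the equilibrium equation and tests it with $\psi\,\partial_k\dot u$, where $\psi$ is a cut-off function, one meets the term
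\begin{equation}\label{eq:bad}
\int_\Om|\nabla\sigma|\,|\nabla\psi|\,d|\dot p|,
\end{equation}
in which $\dot p$ is merely a measure. The key idea of \cite{BM}, which has its origin in \cite{S2}, is to absorb this term into the nonnegative quantity $\partial_k\sigma:\partial_k\dot p$ produced by the flow rule. That quantity controls only the derivatives of $\sigma$ along the curved directions of the yield surface. The derivative along the flat direction is then recovered from the equilibrium equation.

In our setting $\nabla\sigma$ need not exist, so we carry out this absorption at a positive scale $r$. Let $\sigma_r$ be a radial average of $\sigma$. The role of $\partial_k\sigma:\partial_k\dot p$ is played by the measure
$$H(\dot p)-\sigma_r:\dot p\ \ge 0 .$$
Its convergence to zero is used in \cite{A,DDM,BM} to give a pointwise meaning to the flow rule. Here we estimate its size. The derivative $\partial_r\sigma_r$ equals $r\Delta\tau_r$, where $\tau_r$ is another average of $\sigma$. This allows us to use the integrations by parts of \cite{S1,BF,BM}, and leads to \eqref{eq:bad} with $\tau_r$ in place of $\sigma$. An elementary inequality bounds the deviatoric part of $r\nabla\tau_r$ in terms of the above measure and of $\omega_K$, and equilibrium takes care of the pressure. The argument applies directly to the weak solution and needs no viscous approximation. Comparing an energy identity with its mollified version is in the spirit of \cite{CET}, and the geometric inequality is a form of the duality between convexity and smoothness \cite{Li}.

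The counterexamples are built from the simple waves of anisotropic slip line theory \cite{R}. We show that such a wave, with an essentially arbitrary profile of bounded variation, is reached from a constant stress by an exact elasto-plastic evolution. We then let the profile oscillate across the flattest arcs of $\partial K$.\medskip

Section~\ref{sec:2} contains the setting and the statements. In Section~\ref{sec:3} we collect the properties of $\omega_K$ and of the averages of the stress. Estimate \eqref{eq:intro} is proved in Section~\ref{sec:4}, and its optimality in Section~\ref{sec:5}. Section~\ref{sec:6} deals with single crystals.

\section{Mathematical setting and main results}\label{sec:2}

\subsection{Notation}

Throughout the paper $n\ge2$. We denote by $\Ms$ the symmetric $n\times n$ matrices, with the scalar product $\xi:\zeta=\xi_{ij}\zeta_{ij}$, and by $\MD$ the trace free ones. Repeated indices are summed. We set $\xi_D:=\xi-\frac1n(\tr\xi)\Id$ and $a\odot b:=\frac12(a\otimes b+b\otimes a)$. The ball of radius $r$ centered at $0$ is $B_r$, and $\delta_hg(x):=g(x+h)-g(x)$.

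The symbol $\M$ stands for bounded Radon measures. The space $BD(\Om)$ consists of all $u\in L^1(\Om;\R^n)$ with $Eu\in\M(\Om;\Ms)$. On bounded Lipschitz domains it embeds into $L^{n'}$, where $n':=n/(n-1)$; see \cite{T}.

\subsection{The model}

\subsubsection{The body and the loads}
We assume that
\begin{gather}
\Om\subset\R^n\text{ is a bounded Lipschitz domain},\tag{$A_1$}\label{A1}\\
\Ab:\Ms\to\Ms\text{ is linear, symmetric and positive definite},\tag{$A_2$}\label{A2}\\
f\in L^\infty(0,T;W^{2,n}(\Om;\R^n)).\tag{$A_3$}\label{A3}
\end{gather}
In particular, $f$ is bounded.

\subsubsection{The elasticity set}
Our only assumption is that
\begin{equation}
K\subset\MD\text{ is compact and convex, and $0$ is interior to $K$ in $\MD$}.\tag{$A_4$}\label{A4}
\end{equation}
For $\nu\in\MD$ let $H(\nu):=\max_{\xi\in K}\xi:\nu$ and $F(\nu):=\{\zeta\in K:\ \zeta:\nu=H(\nu)\}$. For $\e>0$ we define
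$$\omega_K(\e):=\sup\big\{|\zeta-\zeta'|:\ \zeta\in F(\nu),\ \zeta'\in F(\nu'),\ |\nu|=|\nu'|=1,\ \angle(\nu,\nu')\le\e\big\}.$$
The set $K$ is \emph{strongly convex} if there is $R>0$ such that
\begin{equation}\label{eq:strong}
\nu:(\zeta-\xi)\ge\frac{|\zeta-\xi|^2}{2R}\qquad\text{whenever }|\nu|=1,\ \zeta\in F(\nu),\ \xi\in K.
\end{equation}
Equivalently, $K$ is an intersection of balls of radius $R$ (see \cite{V}). This class contains the sets considered in \cite{BGM} and their finite intersections, so that edges and vertices are allowed. The same definitions apply to convex bodies in any Euclidean space of dimension at least two.

\subsubsection{Solutions}
Since our estimate is local, we use a notion of solution without boundary conditions. For $q\in\M(\Om;\MD)$ we set $H(q):=H(dq/d|q|)\,|q|$.

\begin{defn}\label{def:sol}
A \emph{solution} is a triple
$$u\in AC([0,T];BD(\Om)),\quad \sigma\in AC([0,T];L^2(\Om;\Ms)),\quad p\in AC([0,T];\M(\Om;\MD))$$
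with the following properties. For every $t$, $Eu=\Ab\sigma+p$ and $\sigma_D\in K$ a.e.\ in $\Om$. For a.e.\ $t$, $-\Div\sigma=f$ in $\Om$ and
\begin{equation}\label{eq:flow}
\int_\Om\psi\,dH(\dot p)=-\int_\Om\psi\,\sigma:\Ab\dot\sigma\,dx+\int_\Om\psi f\cdot\dot u\,dx-\int_\Om\sigma:(\dot u\odot\nabla\psi)\,dx
\end{equation}
for all $\psi\in C_c^\infty(\Om)$.
\end{defn}

The derivatives $\dot u$ and $\dot p$ exist in the weak* sense for a.e.\ $t$, they satisfy $E\dot u=\Ab\dot\sigma+\dot p$, and
\begin{equation}\label{eq:M}
M(t):=\|\dot u(t)\|_{L^{n'}(\Om)}+\|\dot\sigma(t)\|_{L^2(\Om)}+|\dot p(t)|(\Om)\quad\text{belongs to }L^1(0,T)
\end{equation}
(see \cite[Theorem~7.1]{DDM}). Equilibrium gives $\frac1n\nabla\tr\sigma=-f-\Div\sigma_D$, where $f$ and $\sigma_D$ are bounded. We apply on balls the Ne\v cas inequality $\|g-\bar g\|_{L^n}\le C\|\nabla g\|_{W^{-1,n}}$, where $\bar g$ is the mean of $g$ (see \cite{Ne,KT}), and obtain
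\begin{equation}\label{eq:Ln}
\sigma\in L^\infty(0,T;L^n(U;\Ms))\qquad\text{for every }U\subset\subset\Om.
\end{equation}
Hence \eqref{eq:flow} is meaningful. It is the usual flow rule $H(\dot p)=[\sigma_D:\dot p]$, written with the stress/strain pairing of Kohn and Temam \cite{KT}.

\subsubsection{Boundary conditions}\label{sec:bvp}
Suppose that $\partial\Om$ is smooth. Let a displacement $w\in AC([0,T];H^1(\Om;\R^n))$ be prescribed on a part $\Gamma_D$ of it, and a traction $g\in AC([0,T];L^\infty(\Gamma_N;\R^n))$ on the remaining part $\Gamma_N$. Let $\nu_\Om$ be the outer normal. In the boundary value problem one requires that $p=(w-u)\odot\nu_\Om\,\HH^{n-1}$ on $\Gamma_D$ and $\sigma\nu_\Om=g$ on $\Gamma_N$, and one replaces \eqref{eq:flow} with
\begin{equation}\label{eq:global}
H(\dot p)(\Om\cup\Gamma_D)=\int_\Om\sigma:(E\dot w-\Ab\dot\sigma)\,dx+\int_\Om f\cdot(\dot u-\dot w)\,dx+\int_{\Gamma_N}g\cdot(\dot u-\dot w)\,d\HH^{n-1}.
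\end{equation}
The safe load condition asks for a stress field, absolutely continuous in time, which balances $f$ and $g$ and whose deviatoric part stays at a positive distance from $\partial K$ inside $K$. Under this condition the problem is solvable, its stress is unique, and every solution satisfies Definition~\ref{def:sol}; see \cite[Sections~4--6]{DDM} and \cite{FG}.

\subsection{The results}

Our regularity result is the following.

\begin{thm}\label{thm:main}
Assume \eqref{A1}--\eqref{A4}, and let $(u,\sigma,p)$ be a solution with $\sigma(0)\in H^1_{\rm loc}(\Om;\Ms)$. For every $\Om'\subset\subset\Om$ there exist $C,h_0>0$ such that
\begin{equation}\label{eq:main}
\sup_{t\in[0,T]}\|\delta_h\sigma(t)\|^2_{L^2(\Om')}\le C|h|\,\omega_K(|h|)\qquad\text{for }0<|h|\le h_0.
\end{equation}
In particular, $\sigma\in L^\infty(0,T;H^s_{\rm loc}(\Om;\Ms))$ for all $s<1/2$. If $K$ is strongly convex, then \eqref{eq:H1} holds.
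\end{thm}

To state its optimality, we single out a two-dimensional subspace $V$ of $\MD$ in one of two situations:
\begin{itemize}
\item[(a)] \emph{plane strain}: $n=2$ and $V=\MD$;
\item[(b)] \emph{antiplane shear}: $n\ge3$, $\Ab$ is isotropic, $V={\rm span}\{e_1\odot e_3,\,e_2\odot e_3\}$, and the orthogonal projection of $K$ onto $V$ is contained in $K$.
\end{itemize}
We regard $K\cap V$ as a convex body in $V$.

\begin{thm}\label{thm:sharp}
Assume \eqref{A2}, \eqref{A4}, and either {\rm(a)} or {\rm(b)}. Suppose that $K\cap V$ is not strongly convex. Let $\Phi:(0,1)\to(0,\infty)$ satisfy $\Phi(r)=o(r\,\omega_{K\cap V}(r))$ as $r\to0$. Then there exist $T>0$ and a solution in $\Om=B_1$, with $f=0$ and $\sigma(0)$ constant, such that
$$\limsup_{h\to0}\frac{\|\delta_h\sigma(T)\|^2_{L^2(B_{1/2})}}{\Phi(|h|)}=+\infty.$$
The choice $\Phi(r)=r^2$ is admissible, and gives $\sigma(T)\notin H^1_{\rm loc}(B_1;\Ms)$.
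\end{thm}

For $n=2$ this solution also solves a boundary value problem satisfying the safe load condition (Remark~\ref{rem:bvp}). Since $\sigma$ is continuous in time with values in $L^2$, property \eqref{eq:H1} forces $\sigma(T)\in H^1_{\rm loc}$. The two theorems therefore give the following characterization.

\begin{cor}
Let $n=2$ and assume \eqref{A2} and \eqref{A4}. Property \eqref{eq:H1} holds for all $\Om$, $T$, $f$ as above and all solutions with $\sigma(0)\in H^1_{\rm loc}$ if and only if $K$ is strongly convex.
\end{cor}

\begin{rem}
For $2<\gamma<\infty$ let $K=\{\xi\in\MD:\ \sum_{i,j}|\xi_{ij}|^\gamma\le1\}$, with $\Ab$ isotropic if $n\ge3$. Clarkson's inequality gives \eqref{eq:strong} with $c|\zeta-\xi|^\gamma$ on the right, whence $\omega_K(\e)\le C\e^{1/(\gamma-1)}$. Either (a) or (b) holds, and $K\cap V$ is a planar $\ell^\gamma$ ball, so that $\omega_{K\cap V}(\e)\ge c\,\e^{1/(\gamma-1)}$ for small $\e$. Hence, in every dimension, the optimal order of differentiability of the stress in the Nikolskii scale is exactly
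$$\frac{\gamma}{2(\gamma-1)}\in\Big(\frac12,1\Big).$$
For $\gamma=4$, the set $K$ is strictly convex with analytic boundary, and the order is $2/3$.
\end{rem}

Our last result shows that a loss of regularity can occur with $C^\infty$ data.

\begin{thm}\label{thm:crystal}
Assume \eqref{A2} and \eqref{A4}. Suppose that, for some orthonormal vectors $a,b\in\R^n$, the face $F(a\odot b)$ has codimension one in $\MD$. Then there exist a bounded $C^\infty$ domain $\Om$ and $w\in C^\infty([0,T]\times\overline\Om;\R^n)$, with $w(0)=0$, having the following property. The stress $\sigma(T)$ of the problem with $\Gamma_D=\partial\Om$, $f=0$ and zero initial data takes two different constant values on the two sides of a hyperplane crossing $\Om$. In particular, $\sigma(T)\notin H^{1/2}_{\rm loc}(\Om;\Ms)$.
\end{thm}

The assumption holds for every bounded Schmid polytope $\{\xi\in\MD:\ |\xi:(a_i\odot b_i)|\le k_i,\ i=1,\dots,I\}$, where $a_i$ and $b_i$ are the slip directions and the normals to the slip planes. For $n=2$ it holds whenever $K$ is not strictly convex.

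\section{A gradient estimate for the averages of the stress}\label{sec:3}

\subsection{Some facts on convex sets}

We write $\omega:=\omega_K$. This function is nondecreasing, and $\omega(\e)=\diam K$ for $\e\ge\pi$.

\begin{lem}\label{lem:omega}
The following properties hold.
\begin{itemize}
\item[(i)] $\omega(\lambda\e)\le2\lambda\,\omega(\e)$ for $\lambda\ge1$ and $\e>0$. In particular, $\omega(\e)\ge c\,\e$ for $\e\le\pi$.
\item[(ii)] If $|\nu|=1$, $\zeta\in F(\nu)$, $\xi\in K$ and $\e>0$, then
\begin{equation}\label{eq:geom}
|\xi-\zeta|\le\frac{H(\nu)-\xi:\nu}{\e}+\omega(\pi\e).
\end{equation}
\item[(iii)] $K$ is strongly convex if and only if $\sup_{\e>0}\omega(\e)/\e<\infty$. Otherwise, $\omega(\e)/\e\to\infty$ as $\e\to0$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), divide an arc of great circle joining $\nu$ to $\nu'$ into $\lceil\lambda\rceil\le2\lambda$ equal parts, and choose a point in the face associated with each dividing normal.

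Inequality \eqref{eq:geom} is obvious if $\e\ge1$ or $\xi=\zeta$. Otherwise, let $\theta:=(\xi-\zeta)/|\xi-\zeta|$ and $\zeta'\in F(\nu+\e\theta)$. The angle between $\nu$ and $\nu+\e\theta$ is at most $\arcsin\e\le\pi\e$, so that $|\zeta'-\zeta|\le\omega(\pi\e)$. Moreover,
$$\xi:(\nu+\e\theta)\le\zeta':(\nu+\e\theta)\le H(\nu)+\e\,\zeta':\theta.$$
Subtracting $\xi:\nu+\e\,\zeta:\theta$, we obtain \eqref{eq:geom}.

If \eqref{eq:strong} holds, then $|\zeta-\zeta'|^2\le R(\nu-\nu'):(\zeta-\zeta')$ for $\zeta\in F(\nu)$ and $\zeta'\in F(\nu')$, hence $\omega(\e)\le R\e$. Conversely, if $\omega(\e)\le L\e$ for all $\e$, then \eqref{eq:geom} with $\e=|\xi-\zeta|/(2\pi L)$ gives \eqref{eq:strong} with $R=2\pi L$. Finally, (i) shows that $\omega(\delta)/\delta\le2\omega(\e)/\e$ for $\e\le\delta$, which proves the last assertion.
\end{proof}

\subsection{Two averages}

Fix a radial function $\eta\in C_c^\infty(B_1)$ such that $\eta\ge0$, $\int\eta=1$, and $\inf_{B_{1/2}}\eta>0$. Let $\Theta\in C_c^\infty(B_1)$ be the radial function with
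$$\nabla\Theta(z)=-z\,\eta(z).$$
Then $\Theta\ge0$ and $\int\Theta=\frac1n\int|z|^2\eta\le1$. Set $\eta_r(z):=r^{-n}\eta(z/r)$, and define $\Theta_r$ likewise. Given a solution and a time at which $-\Div\sigma=f$, we define on $\{x\in\Om:\ {\rm dist}(x,\partial\Om)>r\}$
$$\sigma_r:=\sigma*\eta_r,\qquad f_r:=f*\eta_r,\qquad\tau_r:=\sigma*\Theta_r .$$
By convexity, $(\sigma_r)_D\in K$ everywhere.

\begin{lem}\label{lem:av}
We have $\partial_r\sigma_r=r\Delta\tau_r$ and
\begin{equation}\label{eq:grad1}
r|\nabla\tau_r(x)|\le\int\eta_r(x-y)|\sigma(y)-\xi|\,dy\qquad\text{for all }\xi\in\Ms.
\end{equation}
Moreover, for all $\nu\in\MD$ with $|\nu|=1$ and all $\e>0$,
\begin{equation}\label{eq:grad2}
r|\nabla\tau_r(x)|\le C_n\Big(\frac{H(\nu)-\sigma_r(x):\nu}{\e}+\omega(\pi\e)+r\|f\|_{L^\infty}\Big).
\end{equation}
\end{lem}

\begin{proof}
Since $\Delta\Theta=-\Div(z\eta)$, we have
$$\partial_r\eta_r=-r^{-n-1}\big(\Div(z\eta)\big)(\cdot/r)=r\Delta\Theta_r.$$
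Next, $\nabla\Theta_r(z)=-r^{-2}z\,\eta_r(z)$ has zero mean, so that
$$\partial_k\tau_r(x)=-\frac1{r^2}\int(x_k-y_k)\,\eta_r(x-y)\,(\sigma(y)-\xi)\,dy.$$
This gives \eqref{eq:grad1}. We now take the deviatoric part of this identity with $\xi=\zeta\in F(\nu)$, and apply \eqref{eq:geom} to $\sigma_D(y)$. We get
$$r|\nabla(\tau_r)_D(x)|\le\int\eta_r(x-y)|\sigma_D(y)-\zeta|\,dy\le\frac{H(\nu)-\sigma_r(x):\nu}{\e}+\omega(\pi\e).$$
The remaining part of $\nabla\tau_r$ is given by the equilibrium equation, which reads
$$\frac1n\nabla\tr\tau_r=-\Div(\tau_r)_D-f*\Theta_r.$$
Estimate \eqref{eq:grad2} follows.
\end{proof}

The next identity is a rearrangement of the integrations by parts used in \cite{S1,BF,BM}. Its point is that only the symmetric gradient of $v$ appears.

\begin{lem}\label{lem:parts}
Let $v\in BD(\Om)$ and $\psi\in C_c^\infty(\Om)$. Let $\tau$ be a symmetric matrix field that is smooth near $\supp\psi$, and set $g:=-\Div\tau$. Then
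\begin{multline*}
\int\Delta\tau:(v\odot\nabla\psi)\,dx=\int\big(\partial_k\tau_{ij}-2\partial_i\tau_{kj}\big)\partial_k\psi\,dE_{ij}v+\int\tau_{ij}\,\partial_{ij}\psi\,d(\Div v)\\
+\int\tau_{ij}v_k\,\partial_{ijk}\psi\,dx+\int(\partial_kg_i-\partial_ig_k)\,v_k\,\partial_i\psi\,dx.
\end{multline*}
\end{lem}

\begin{proof}
By mollification we may assume that $v$ is smooth. The left-hand side equals $I_1+I_2$, where
$$I_1:=-\int\partial_k\tau_{ij}\,\partial_kv_j\,\partial_i\psi,\qquad I_2:=-\int\partial_k\tau_{ij}\,v_j\,\partial_{ik}\psi.$$
Integrating by parts in $x_i$ and using the symmetry of $\tau$, we find
$$I_2=\int\partial_k\tau_{ij}\,E_{ij}v\,\partial_k\psi-\int\partial_kg_j\,v_j\,\partial_k\psi.$$
In $I_1$ we insert $\partial_kv_j=2E_{kj}v-\partial_jv_k$. Integrating by parts first in $x_j$ and then in $x_k$, we get
\begin{align*}
\int\partial_k\tau_{ij}\,\partial_jv_k\,\partial_i\psi&=\int\partial_kg_i\,v_k\,\partial_i\psi-\int\partial_k\tau_{ij}\,v_k\,\partial_{ij}\psi\\
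&=\int\partial_kg_i\,v_k\,\partial_i\psi+\int\tau_{ij}\,(\Div v)\,\partial_{ij}\psi+\int\tau_{ij}\,v_k\,\partial_{ijk}\psi.
\end{align*}
The sum of these contributions is the stated formula.
\end{proof}

\section{A uniform bound for the increments of the stress}\label{sec:4}

Let $(u,\sigma,p)$ and $\Om'$ be as in Theorem~\ref{thm:main}. Choose $r_0\in(0,1)$ and $\varphi\in C_c^\infty(\Om;[0,1])$ such that $\varphi=1$ on the $r_0$-neighborhood of $\Om'$, and such that the $r_0$-neighborhood $U$ of $\supp\varphi$ satisfies $U\subset\subset\Om$. Set $\psi:=\varphi^2$ and $\nu:=d\dot p/d|\dot p|$. For $0<r\le r_0$ we define
\begin{align*}
D(r,t)&:=\frac14\iint_{U\times U}\psi(x)\,\eta_r(x-y)\,\Ab\big(\sigma(t,x)-\sigma(t,y)\big):\big(\sigma(t,x)-\sigma(t,y)\big)\,dx\,dy,\\
G(r,t)&:=\int_\Om\psi\,\big(H(\nu)-\sigma_r(t):\nu\big)\,d|\dot p(t)|.
\end{align*}
Both quantities are nonnegative, and $D(r,\cdot)$ is absolutely continuous.

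\begin{prop}\label{prop:bound}
There exists $C>0$ such that, for $0<r\le r_0$,
$$\sup_{t\in[0,T]}D(r,t)+\int_0^TG(r,t)\,dt\le Cr\,\omega(r).$$
\end{prop}

\begin{proof}
The constants $C$ may depend on the data, on $\varphi$ and on the norms of the solution. They do not depend on $r$, $s$, $t$, or on the parameter $\Lambda$ introduced in Step~4. In Steps 1--4 we fix $t$ outside a negligible set and write $v:=\dot u(t)$.\medskip

{\bf Step 1.} Since $Ev=\Ab\dot\sigma+\dot p$ and $-\Div\sigma_r=f_r$, testing $Ev$ with $\psi\sigma_r$ gives
\begin{equation}\label{eq:smoothflow}
\int\psi\,\sigma_r:d\dot p=-\int\psi\,\sigma_r:\Ab\dot\sigma\,dx+\int\psi f_r\cdot v\,dx-\int\sigma_r:(v\odot\nabla\psi)\,dx.
\end{equation}
We subtract this from \eqref{eq:flow} and obtain
\begin{equation}\label{eq:identity}
G(r,t)+\int\psi\,(\sigma-\sigma_r):\Ab\dot\sigma\,dx=\int\psi\,(f-f_r)\cdot v\,dx+\int(\sigma_r-\sigma):(v\odot\nabla\psi)\,dx.
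\end{equation}
In particular, $G$ is measurable in $t$, and it is continuous in $r$. As $\eta$ is even, $\|f-f_r\|_{L^n(\supp\varphi)}\le Cr^2\|f\|_{W^{2,n}(\Om)}$. Hence, with $M$ as in \eqref{eq:M},
\begin{equation}\label{eq:f}
\int\psi\,(f-f_r)\cdot v\,dx\le Cr^2M(t).
\end{equation}

{\bf Step 2.} We turn to the elastic term in \eqref{eq:identity}. Exchanging $x$ and $y$, we find
\begin{align*}
\int\psi\,(\sigma-\sigma_r):\Ab\dot\sigma\,dx
&=\frac12\iint\eta_r(x-y)\big(\sigma(x)-\sigma(y)\big):\big(\psi(x)\Ab\dot\sigma(x)-\psi(y)\Ab\dot\sigma(y)\big)\\
&=\partial_tD(r,t)+\frac12\iint\eta_r(x-y)\big(\psi(x)-\psi(y)\big)\big(\sigma(x)-\sigma(y)\big):\Ab\dot\sigma(y).
\end{align*}
If $|x-y|\le r$, then $|\psi(x)-\psi(y)|\le Cr(\varphi(x)+\varphi(y))$. The Cauchy-Schwarz inequality and the symmetry of the kernel therefore yield
\begin{equation}\label{eq:elastic}
\int\psi\,(\sigma-\sigma_r):\Ab\dot\sigma\,dx\ge\partial_tD(r,t)-CrM(t)\,D(r,t)^{1/2}.
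\end{equation}

{\bf Step 3.} By \eqref{eq:Ln}, $\sigma_s\to\sigma$ in $L^n(\supp\varphi)$ as $s\to0$. Thus Lemma~\ref{lem:av} gives
\begin{equation}\label{eq:flux}
\int(\sigma_r-\sigma):(v\odot\nabla\psi)\,dx\le\int_0^rs\,|I(s)|\,ds,\qquad I(s):=\int\Delta\tau_s:(v\odot\nabla\psi)\,dx.
\end{equation}
We apply Lemma~\ref{lem:parts} with $\tau=\tau_s$ and $g=f*\Theta_s$. Since $\dot p$ is trace free, $\Div v=\tr\Ab\dot\sigma$ belongs to $L^2$. By \eqref{eq:Ln} and \eqref{A3}, both $\tau_s$ and $\nabla g$ are bounded in $L^n(\supp\varphi)$. The last three integrals in Lemma~\ref{lem:parts} are therefore bounded by $CM(t)$. Using $|\nabla\psi|\le C\varphi$, we get
$$|I(s)|\le C\int\varphi|\nabla\tau_s|\,|\dot\sigma|\,dx+C\int\varphi|\nabla\tau_s|\,d|\dot p|+CM(t).$$
Estimate \eqref{eq:grad1} with $\xi=\sigma(x)$ and Jensen's inequality show that $s^2\|\varphi\nabla\tau_s\|^2_{L^2}\le CD(s,t)$. Consequently,
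\begin{equation}\label{eq:Is}
s|I(s)|\le CM(t)\big(D(s,t)^{1/2}+s\big)+Cs\int\varphi|\nabla\tau_s|\,d|\dot p|.
\end{equation}

{\bf Step 4.} The last integral is the counterpart of \eqref{eq:bad}. Let $\Lambda\ge1$ and $0<s\le r$. At $|\dot p|$-a.e.\ point $x$ with $\varphi(x)>0$, we use \eqref{eq:grad2} at scale $s$, with
$$\nu=\nu(x),\qquad\e=\frac{\Lambda r}{\varphi(x)}.$$
By Lemma~\ref{lem:omega}(i), $\varphi\,\omega(\pi\Lambda r/\varphi)\le2\pi\Lambda\,\omega(r)$ and $s\le C\omega(r)$. Hence
$$s\,\varphi|\nabla\tau_s|\le\frac C{\Lambda r}\,\psi\,\big(H(\nu)-\sigma_s:\nu\big)+C\Lambda\,\omega(r),$$
and integration with respect to $|\dot p|$ gives
\begin{equation}\label{eq:plastic}
s\int\varphi|\nabla\tau_s|\,d|\dot p|\le\frac C{\Lambda r}\,G(s,t)+C\Lambda\,\omega(r)M(t).
\end{equation}
Combining \eqref{eq:identity}--\eqref{eq:plastic}, and using $r^2\le Cr\omega(r)$, we arrive at
\begin{multline}\label{eq:diff}
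\partial_tD(r,t)+G(r,t)\le\frac C{\Lambda r}\int_0^rG(s,t)\,ds\\
+CM(t)\Big(rD(r,t)^{1/2}+\int_0^rD(s,t)^{1/2}\,ds+\Lambda r\,\omega(r)\Big).
\end{multline}

{\bf Step 5.} Define the nondecreasing function
$$X(r):=\sup_{0<s\le r}\Big(\sup_{t\in[0,T]}D(s,t)+\int_0^TG(s,t)\,dt\Big).$$
It is finite, because $D(s,t)\le C\|\sigma(t)\|^2_{L^2}$ and $G(s,t)\le(\diam K)M(t)$. Since $\sigma(0)\in H^1_{\rm loc}$, we have $D(r,0)\le Cr^2\le Cr\omega(r)$. We integrate \eqref{eq:diff} in time and use $M\in L^1(0,T)$. This gives
$$\sup_{t}D(r,t)+\int_0^TG(r,t)\,dt\le\frac C\Lambda X(r)+CrX(r)^{1/2}+C\Lambda r\,\omega(r).$$
The right-hand side is nondecreasing in $r$, so it also bounds $X(r)$. We choose $\Lambda$ with $C/\Lambda\le1/2$ and apply Young's inequality. It follows that $X(r)\le Cr\omega(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<|h|\le r_0/4$ and $r:=4|h|$. For $x\in\Om'$ and $z\in B_{|h|}$,
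$$|\delta_h\sigma(x)|^2\le2|\sigma(x+h)-\sigma(x+z)|^2+2|\sigma(x)-\sigma(x+z)|^2.$$
Here $\psi(x)=\psi(x+h)=1$, while $\eta_r(z)$ and $\eta_r(h-z)$ are both at least $cr^{-n}$. Averaging in $z$ and integrating in $x$, we get $\|\delta_h\sigma(t)\|^2_{L^2(\Om')}\le CD(r,t)$. Proposition~\ref{prop:bound} and Lemma~\ref{lem:omega}(i) now give \eqref{eq:main}. The remaining assertions follow from the bound $\omega\le\diam K$, from Lemma~\ref{lem:omega}(iii), and from the characterization of Sobolev spaces by increments.
\end{proof}

\section{Optimality of the estimate}\label{sec:5}

In this section we assume (a) or (b), and $\omega$ stands for $\omega_{K\cap V}$.

\subsection{A path on the yield surface}

For $\theta\in\R$ we define two orthonormal vectors by
\begin{align*}
b(\theta)&:=\big(\cos\tfrac\theta2,\sin\tfrac\theta2\big),& a(\theta)&:=\big(-\sin\tfrac\theta2,\cos\tfrac\theta2\big)&&\text{in case (a)},\\
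b(\theta)&:=\cos\theta\,e_1+\sin\theta\,e_2,& a(\theta)&:=e_3&&\text{in case (b)}.
\end{align*}
In both cases $|b'|\le1$, and $\nu(\theta):=\sqrt2\,a(\theta)\odot b(\theta)$ runs along the unit circle of $V$ with unit speed. In case (b), the assumption on the projection of $K$ ensures that an outer normal to $K\cap V$ in $V$ is also an outer normal to $K$.

Let $c:\R\to V$ be the periodic arc length parametrization of the $C^1$ convex curve $\{\xi\in V:\ {\rm dist}(\xi,K\cap V)=1\}$, oriented like $\nu$. Write
$$c(t)=\zeta(t)+\nu(\vartheta(t)),$$
where $\zeta(t)$ is the projection of $c(t)$ onto $K\cap V$ and $\vartheta$ is continuous. Both $\zeta$ and $c-\zeta$ are $1$-Lipschitz, and $c'=\nu'(\vartheta)$. Therefore
\begin{equation}\label{eq:curve}
\zeta(t)\in F(\nu(\vartheta(t))),\qquad\zeta'=(1-\vartheta')\,\nu'(\vartheta),\qquad0\le\vartheta'\le1.
\end{equation}
Moreover, for every $\theta\in\R$ and every $\xi\in K\cap V\cap F(\nu(\theta))$ there is $t$ with $\vartheta(t)=\theta$ and $\zeta(t)=\xi$. The origin of the parameter $t$ can be chosen freely. We abbreviate $a_t:=a(\vartheta(t))$ and $b_t:=b(\vartheta(t))$, and we set
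$$\Sigma(t):=\zeta(t)+\frac{t-\vartheta(t)}{\sqrt2}\,\Id\quad\text{in case (a)},\qquad\Sigma(t):=\zeta(t)\quad\text{in case (b)}.$$

\begin{lem}\label{lem:path}
There exist bounded measurable functions $\alpha,\beta:\R\to\R^n$ such that, for a.e.\ $t$,
$$\Sigma'(t)\,b_t=0,\qquad\Ab\Sigma'(t)=a_t\odot\alpha(t)+b_t\odot\beta(t).$$
\end{lem}

\begin{proof}
In case (a) we have $\nu'=(a\otimes a-b\otimes b)/\sqrt2$. By \eqref{eq:curve}, $\Sigma'=\sqrt2(1-\vartheta')\,a_t\otimes a_t$, which annihilates $b_t$. Every symmetric $2\times2$ matrix is a combination of $a_t\odot a_t$, $a_t\odot b_t$ and $b_t\odot b_t$, and this gives $\alpha$ and $\beta$. In case (b), $\Sigma'=\sqrt2(1-\vartheta')\,e_3\odot b'(\vartheta)$ annihilates $b_t$. It is trace free, so $\Ab\Sigma'$ is a fixed multiple of $\Sigma'$ by isotropy.
\end{proof}

\subsection{Evolutions leading to a simple wave}

Let $m:\R\to[0,T]$ be a continuous function of bounded variation, vanishing outside $(-1,1)$, such that
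\begin{equation}\label{eq:lip}
\vartheta\circ m\text{ is Lipschitz with constant }\tfrac12 .
\end{equation}
For $x\in\overline B_1$, the map $y\mapsto y-x\cdot b_{m(y)}$ is then increasing, with slope between $1/2$ and $3/2$. Hence the equation
\begin{equation}\label{eq:y}
y=x\cdot b_{m(y)}
\end{equation}
has a unique solution $y(x)$, which is a $2$-Lipschitz function of $x$. We set $\mu(x):=m(y(x))$.

\begin{prop}\label{prop:wave}
The field $\sigma(t,x):=\Sigma(\min\{t,\mu(x)\})$ is the stress of a solution in $B_1$ with $f=0$.
\end{prop}

\begin{proof}
{\bf Step 1.} Let $J(t)$ be the number of points of $\{m=t\}$. By Banach's indicatrix formula, $\int_0^TJ\,dt$ is the total variation of $m$, which is finite. For a.e.\ $t\in(0,T)$, the set $\{m>t\}$ thus consists of at most $J(t)$ disjoint intervals $(y_i^-,y_i^+)$, and $m(y_i^\pm)=t$. At $y=y_i^\pm$, the increasing map considered above takes the value $y_i^\pm-x\cdot b_t$. It follows that, in $\overline B_1$,
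\begin{equation}\label{eq:strips}
\{\mu>t\}=\bigcup_i\{y_i^-<x\cdot b_t<y_i^+\},\qquad\mu=t\ \text{ on }\ \Pi_i^\pm:=\{x\cdot b_t=y_i^\pm\}.
\end{equation}
The field $\sigma$ is Lipschitz in time with values in $C(\overline B_1;\Ms)$, it satisfies $\sigma_D\in K$, and
$$\sigma(t)=\Sigma(0)+\int_0^t\Sigma'(s)\,\one_{\{\mu>s\}}\,ds.$$
By \eqref{eq:strips}, the integrand depends on $x$ only through $x\cdot b_s$. As $\Sigma'(s)b_s=0$, we conclude that $\Div\sigma(t)=0$.\medskip

{\bf Step 2.} We now construct the velocity. Fix $t$ as in Step~1, and write $a,b,\alpha,\beta$ for their values at $t$. Let $L$ be a bound for the function $|\alpha|$ on $\R$. For $k\in\R$ set
$$z_k(x):=\big[(\alpha\cdot x)\,a+(x\cdot b-k)\,\beta\big]\one_{\{x\cdot b>k\}}.$$
By Lemma~\ref{lem:path},
$$Ez_k=\Ab\Sigma'(t)\,\one_{\{x\cdot b>k\}}+(\alpha\cdot x)\,a\odot b\;\HH^{n-1}\res\{x\cdot b=k\}.$$
Define
\begin{align*}
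v(t)&:=\sum_i\Big(z_{y_i^-}-z_{y_i^+}+L\,a\,\one_{\{x\cdot b>y_i^-\}}+L\,a\,\one_{\{x\cdot b>y_i^+\}}\Big),\\
q(t)&:=a\odot b\,\sum_i\Big((L+\alpha\cdot x)\,\HH^{n-1}\res\Pi_i^-+(L-\alpha\cdot x)\,\HH^{n-1}\res\Pi_i^+\Big).
\end{align*}
These depend measurably on $t$, and $q(t)$ is trace free. We have $Ev(t)=\Ab\dot\sigma(t)+q(t)$ in $B_1$, and $\|v(t)\|_{L^\infty(B_1)}+|q(t)|(B_1)\le CJ(t)$. Hence
$$u(t):=(\Ab\Sigma(0))x+\int_0^tv(s)\,ds,\qquad p(t):=\int_0^tq(s)\,ds$$
are absolutely continuous, with $\dot u=v$, $\dot p=q$, and $Eu=\Ab\sigma+p$.\medskip

{\bf Step 3.} In $B_1$, the measure $q(t)$ is the product of $\nu(\vartheta(t))$ with a nonnegative measure carried by the hyperplanes $\Pi_i^\pm$. On these hyperplanes $\sigma_D(t)=\zeta(t)$, by \eqref{eq:strips}. Thus \eqref{eq:curve} gives $H(q(t))=\sigma(t):q(t)$. Since $\sigma(t)$ is continuous, we can let $r\to0$ in \eqref{eq:smoothflow}, and we obtain \eqref{eq:flow}.
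\end{proof}

\subsection{Choice of the profile}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\e\in(0,1)$ be a small number, depending only on $K$, to be fixed in Step~2. Set $\e_j:=2^{-j}\e$ for $j\ge1$. In Steps 1 and 2 the constants $C$ depend only on $\diam K$.\medskip

{\bf Step 1.} We first select short and almost flat arcs of the yield curve. By the definition of $\omega$, for every small $h>0$ there are parameters $s(h)<s'(h)$, with $s(h)$ in a fixed period of $c$, such that
$$\vartheta(s'(h))-\vartheta(s(h))\le h,\qquad|\zeta(s'(h))-\zeta(s(h))|\ge\omega(h)/2.$$
Along some sequence $h\to0$, $s(h)$ converges to a limit $t_*$. By Lemma~\ref{lem:omega}(iii), $h/\omega(h)\to0$. By Lemma~\ref{lem:omega}(i) and the assumption on $\Phi$, $\Phi(8h)=o(h\omega(h))$. We can therefore extract $h_j\to0$, with $h_j<1/16$, such that $s_j:=s(h_j)$ and $\omega_j:=\omega(h_j)$ satisfy
\begin{equation}\label{eq:choice}
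|s_j-t_*|\le\e_j,\qquad h_j\le\e_j\omega_j,\qquad\Phi(8h_j)\le\e_j^3h_j\omega_j.
\end{equation}
By continuity there is $t_j\in(s_j,s'(h_j)]$ with
\begin{equation}\label{eq:amp}
|\zeta(t_j)-\zeta(s_j)|=\e_j\omega_j.
\end{equation}
On $[s_j,t_j]$ the direction $\nu'(\vartheta)$ turns by at most $h_j$. By \eqref{eq:curve}, the length $\int_{s_j}^{t_j}(1-\vartheta')$ of this arc is at most twice its chord. Hence $t_j-s_j\le2\e_j\omega_j+h_j\le3\e_j\omega_j$. Setting $N_j:=\lceil1/\omega_j\rceil\le C/\omega_j$, we get
\begin{equation}\label{eq:cost}
N_j(t_j-s_j)\le C\e_j,\qquad N_jh_j\le C\e_j.
\end{equation}
We move the origin of the parameter so that $t_*=\e$. Then all $s_j$ and $t_j$ lie in $[0,T]$, where $T:=(2+3\diam K)\e$.\medskip

{\bf Step 2.} We now define $m$. By a \emph{ramp} of generation $j$ we mean the inverse of the strictly increasing function
$$[s_j,t_j]\ni t\mapsto2\big(\vartheta(t)-\vartheta(s_j)\big)+h_j\,\frac{t-s_j}{t_j-s_j}.$$
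It rises continuously from $s_j$ to $t_j$ over an interval of length between $h_j$ and $3h_j$, and it satisfies \eqref{eq:lip}. A \emph{tooth} of generation $j$ consists of four consecutive pieces: a lower plateau of length $h_j$ with value $s_j$, a ramp, an upper plateau of length $16h_j$ with value $t_j$, and the reflected ramp.

Let $m=0$ on $(-\infty,0]$. Starting from $y=0$, we go to the value $s_1$ by an affine piece of slope $1/2$ and place $N_1$ teeth of generation $1$. We then go to $s_2$ by an affine piece of slope $\pm1/2$, place $N_2$ teeth of generation $2$, and so on. By \eqref{eq:choice} and \eqref{eq:cost}, these pieces accumulate at a finite point, where $m$ tends to $t_*$. From there we return to $0$ with slope $-1/2$, and we set $m=0$ afterwards.

The function $m$ is continuous and satisfies \eqref{eq:lip}. Its total variation is at most $C\e$, and it vanishes outside $[0,C\e]$. We fix $\e$ so that $T\le1/4$ and $C\e\le1/8$. Let $\sigma$ be given by Proposition~\ref{prop:wave}. Then $\sigma(0)=\Sigma(0)$ and $\sigma(T)=\Sigma\circ m\circ y$.\medskip

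{\bf Step 3.} It remains to bound the increments of $\sigma(T)$ from below. Let $e:=b_0$. Since $T\le1/4$, we have $3/4\le e\cdot b_t\le1$ for $t\in[0,T]$. Let $x$ and $x+\lambda e$ belong to $B_1$, with $\lambda>0$, and set $y_1:=y(x)$, $y_2:=y(x+\lambda e)$. By \eqref{eq:y},
$$y_2-y_1=\lambda\,e\cdot b_{m(y_2)}+x\cdot\big(b_{m(y_2)}-b_{m(y_1)}\big).$$
The last term is at most $|y_2-y_1|/2$ in absolute value. Therefore
\begin{equation}\label{eq:bilip}
\lambda/2\le y(x+\lambda e)-y(x)\le2\lambda.
\end{equation}
Suppose that $x\in B_{1/2}$ and that $y(x)$ lies in a lower plateau $[k,k+h_j]$ of generation $j$. By \eqref{eq:bilip}, $y(x+8h_je)$ lies in $[k+4h_j,k+17h_j]$, which is contained in the next upper plateau. By \eqref{eq:amp},
$$|\delta_{8h_je}\,\sigma(T,x)|=|\Sigma(t_j)-\Sigma(s_j)|\ge\e_j\omega_j.$$

To measure the set of such points, let $x'\cdot e=0$ and $|x'|<1/4$. Then $y(x')=0$, and the segment $\{x'+\lambda e:\ 0\le\lambda\le1/3\}$ is contained in $B_{1/2}$. By \eqref{eq:bilip}, the values of $y$ on this segment cover $[0,1/8]$, and the preimage of the lower plateaus of generation $j$ has length at least $N_jh_j/2$. Fubini's theorem and \eqref{eq:choice} give
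$$\|\delta_{8h_je}\,\sigma(T)\|^2_{L^2(B_{1/2})}\ge c_nN_jh_j\,\e_j^2\omega_j^2\ge c_n\,\e_j^2h_j\omega_j\ge\frac{c_n}{\e_j}\,\Phi(8h_j).$$
This proves the first assertion. The choice $\Phi(r)=r^2$ is admissible by Lemma~\ref{lem:omega}(iii).
\end{proof}

\begin{rem}\label{rem:bvp}
For $n=2$, the solution just constructed fits the framework of Section~\ref{sec:bvp} on a subdomain. Write $\zeta(0)=\lambda(d\otimes d)_D$, with $\lambda>0$ and $|d|=1$. Since
$$\sqrt2\,\lambda\,(d\cdot a_0)(d\cdot b_0)=H(\nu(\vartheta(0))),$$
the number $|d\cdot b_0|$ is bounded from below in terms of $K$. Let $\widetilde\Om\subset B_1$ be a smooth convex domain whose boundary contains the two segments
$$\Gamma_N:=\{x:\ |x\cdot d|<1/2,\ |x\cdot d^\perp|=\delta\}.$$

If $\delta$ and $\e$ are small in terms of $K$, the strips in \eqref{eq:strips} stay away from the two remaining arcs, which form $\Gamma_D$. Near each of these arcs $v(t)$ is constant in space, so the boundary displacement can be taken smooth in space. The traction $g:=\sigma\nu_{\widetilde\Om}$ is Lipschitz in time and continuous in space, although not smooth. The field $\sigma-\lambda\,d\otimes d$ is divergence free and has the same traction on $\Gamma_N$. Its deviatoric part has norm at most $T$, so the safe load condition holds for small $\e$. Identity \eqref{eq:global} follows from $H(\dot p)=\sigma:\dot p$ and Green's formula, because $\sigma(t)$ is continuous. Finally, Step~3 applies in a small ball centered at $0$, provided that $\e$ is small in terms of $\delta$.
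\end{rem}

\section{Formation of stress discontinuities in single crystals}\label{sec:6}

The solution below slips along a hyperplane. We choose the domain so that this hyperplane leaves $\Om$ along a flat part of $\partial\Om$. There the slip can be switched off gradually, and this is why the boundary datum can be smooth.

\begin{proof}[Proof of Theorem~\ref{thm:crystal}]
We use coordinates $x=(x',x_n)$ in which $b=e_n$.\medskip

{\bf Step 1.} The subspaces $\{S\in\Ms:\ Sb=0\}$ and $\Ab^{-1}\{a\odot\alpha+b\odot\beta:\ \alpha,\beta\in\R^n\}$ have dimensions $n(n-1)/2$ and $2n-1$. The sum of these numbers exceeds $\dim\Ms$. Hence there exist $S\ne0$ and $\alpha,\beta\in\R^n$ with
$$Sb=0,\qquad\Ab S=a\odot\alpha+b\odot\beta.$$
Let $\zeta$ be a relative interior point of $F(a\odot b)$. Since $S_D:(a\odot b)=a\cdot Sb=0$, we may rescale $S$, $\alpha$ and $\beta$ so that $\zeta+sS_D\in F(a\odot b)$ for all $s\in[0,1]$.\medskip

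{\bf Step 2.} Let $\Om^+\subset\{x_n>0\}$ be a bounded convex $C^\infty$ domain whose boundary meets $\{x_n=0\}$ exactly in the disc $\{|x'|\le2\}$. Let $\phi\in C^\infty(\R^{n-1})$ be positive for $|x'|<1$ and zero elsewhere. Then
$$\Om:=\Om^+\cup\{x:\ |x'|<1,\ -\phi(x')<x_n\le0\}$$
is a $C^\infty$ domain. The closures $\Gamma^\pm$ of $\partial\Om\cap\{\pm x_n>0\}$ are disjoint. The rest of $\partial\Om$ is the flat ring $\{x_n=0,\ 1<|x'|<2\}$, on which $\nu_\Om=-b$. Choose $\chi\in C^\infty(\R^n;[0,1])$ with $\chi=0$ on $\Gamma^+$, and $\chi=1$ on $\Gamma^-$ and on the disc $\{x_n=0,\ |x'|\le1\}$.

Let $L\ge\sup_\Om|\alpha\cdot x|$ and $z(x):=(L+\alpha\cdot x)\,a+x_n\beta$, so that $Ez=\Ab S$. Let $k_1,k_2:[0,T]\to[0,1]$ be smooth and nondecreasing, with $k_1(0)=0$, $k_1=1$ on $[T/2,T]$, $k_2=0$ on $[0,T/2]$, and $k_2(T)=1$. We set
\begin{align*}
w&:=k_1\,(\Ab\zeta)x+k_2\,(1-\chi)z,& u&:=k_1\,(\Ab\zeta)x+k_2\,z\,\one_{\Om^+},\\
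\sigma&:=k_1\,\zeta+k_2\,S\,\one_{\Om^+},& p&:=k_2\,\chi\,(L+\alpha\cdot x)\,a\odot b\;\HH^{n-1}\res\{x_n=0,\ |x'|\le2\}.
\end{align*}
The function $w$ is smooth, and all these fields vanish at $t=0$.\medskip

{\bf Step 3.} By construction, $\sigma_D\in K$ and $Eu=\Ab\sigma+p$ in $\Om$. Also $\Div\sigma=0$, because $Sb=0$. On $\Gamma^\pm$ we have $w=u$. On the ring we have $w-u=-k_2\chi(L+\alpha\cdot x)a$. Thus $p=(w-u)\odot\nu_\Om\,\HH^{n-1}$ on $\partial\Om$.

It remains to check \eqref{eq:global}. For $t<T/2$ both sides vanish. For $t>T/2$, the measure $\dot p$ is a nonnegative multiple of $a\odot b$. Green's formula in $BD$, applied to the constant field $\zeta$, gives
$$\int_\Om\zeta:(E\dot w-\Ab\dot\sigma)\,dx=\int_{\overline\Om}\zeta:d\dot p=H(\dot p)(\overline\Om).$$
On the other hand,
$$\int_{\Om^+}S:(E\dot w-\Ab\dot\sigma)\,dx=-\dot k_2\int_{\Om^+}S:E(\chi z)\,dx=-\dot k_2\int_{\partial\Om^+}\chi\,z\cdot S\nu_{\Om^+}\,d\HH^{n-1}=0,$$
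since $\chi=0$ on $\Gamma^+$ and $S\nu_{\Om^+}=-Sb=0$ on the flat part of $\partial\Om^+$. These two identities yield \eqref{eq:global}.

Hence $(u,\sigma,p)$ solves the boundary value problem. By uniqueness of the stress, every solution has $\sigma(T)=\zeta+S\,\one_{\Om^+}$. This field jumps across the disc $\{x_n=0,\ |x'|<1\}\subset\Om$, and therefore does not belong to $H^{1/2}_{\rm loc}(\Om;\Ms)$.
\end{proof}

\end{document}
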